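\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\V}{\mathcal{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Sym}{Sym}

\title[Neighbour-transitive codes]{A short proof of the Liebler--Praeger theorem on neighbour-transitive codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A code in the Johnson graph $J(v,k)$ is a family of $k$-subsets of a $v$-set $\V$.
Suppose that a group $G$ of permutations of $\V$ is transitive on the codewords and
on their neighbours. Liebler and Praeger listed all such codes for which $G$ is
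intransitive or imprimitive on $\V$, and showed that a primitive $G$ must be
$2$-transitive when the minimum distance is at least $3$. We give a short,
self-contained proof of this theorem. The long case analysis for imprimitive groups
is replaced by the study of one integer, the number of pairs of points of a codeword
that share a block of imprimitivity. The same method shows that minimum distance $2$
already suffices in the primitive case.
\end{abstract}

\maketitle

\section{Introduction}

The study of highly regular codes in Johnson graphs goes back to
Delsarte~\cite{Del}. The completely regular codes of strength zero were determined
by Meyerowitz~\cite{Mey}, and those of strength one and minimum distance at least
two by Martin~\cite{Mar}. Godsil and Praeger~\cite{GP} studied complete
transitivity, a group-theoretic counterpart of complete regularity. Liebler and
Praeger~\cite{LP} then weakened this to a condition on the codewords and their
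neighbours alone. Their main theorem classifies the codes whose group is not
primitive on points and, for minimum distance at least three, reduces the remaining
problem to $2$-transitive groups. It is the starting point for the work on
particular $2$-transitive groups in \cite[Sections 6--8]{LP} and
\cite{BDIP,Dur,NP}, which is surveyed in~\cite{Pra}. Our purpose is to give a
simpler proof of the classification and of the reduction. We do not revisit the
individual families of $2$-transitive groups.

\subsection{Codes and their transitivity properties}
Throughout, $\V$ is a set of $v$ points, $2\leq k\leq v-2$, and
$\ov\al=\V\setminus\al$ for $\al\subseteq\V$. Two $k$-subsets of $\V$ are adjacent
in the \emph{Johnson graph} $J(v,k)$ when they have $k-1$ common points. A
\emph{code} $\Ga$ is a non-empty proper set of vertices of this connected graph. We
write $\Ga_1$ for its set of \emph{neighbours}, the vertices outside $\Ga$ adjacent
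to a codeword. The \emph{minimum distance} $\de(\Ga)$ is the least distance between
two codewords, taken to be $\infty$ if $|\Ga|=1$. An \emph{incidence} is an
adjacent pair in $\Ga\times\Ga_1$.

Let $G\leq\Sym(\V)$ leave $\Ga$ invariant. Following~\cite{LP}, we call $\Ga$
\begin{itemize}
\item \emph{$G$-neighbour-transitive} if $\Ga$ and $\Ga_1$ are $G$-orbits;
\item \emph{$G$-incidence-transitive} if the incidences form a $G$-orbit;
\item \emph{$G$-strongly incidence-transitive} if $\Ga$ is a $G$-orbit and the
stabiliser $G_\ga$ of a codeword $\ga$ is transitive on $\ga\times\ov\ga$.
\end{itemize}
As in~\cite{LP}, all groups act on $\V$, so the complementation map of $J(2k,k)$ is
not counted as a symmetry.

\subsection{Results}
The two halves of the Liebler--Praeger theorem \cite[Theorems 1.1 and 1.2]{LP} are
as follows.

\begin{theorem}\label{notprim}
Let $\Ga$ be a $G$-neighbour-transitive code in $J(v,k)$. If $G$ is intransitive on
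$\V$, then $\Ga$ is as in Example~{\rm\ref{ex-intrans}}. If $G$ is transitive and
imprimitive on $\V$, then $\Ga$ is as in Example~{\rm\ref{ex-type}}
or~{\rm\ref{ex-union}}.
\end{theorem}

\begin{theorem}\label{prim}
Let $\Ga$ be a code in $J(v,k)$ invariant under $G\leq\Sym(\V)$.
\begin{enumerate}
\item[(a)] $\Ga$ is $G$-strongly incidence-transitive exactly when it is
$G$-incidence-transitive and $\de(\Ga)\geq2$.
\item[(b)] These conditions hold if $\Ga$ is $G$-neighbour-transitive and
$\de(\Ga)\geq3$.
\item[(c)] If they hold and $G$ is primitive on $\V$, then $G$ is $2$-transitive
on~$\V$.
\end{enumerate}
\end{theorem}

Theorem~\ref{notprim} is proved in Sections~\ref{sec-intrans}
and~\ref{sec-imprim}, and Theorem~\ref{prim} in Subsection~\ref{sub-prim}. Parts
(b) and (c) give the reduction to $2$-transitive groups for $\de(\Ga)\geq3$. In
Subsection~\ref{sub-two}, on which nothing else depends, we improve this bound. The
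improvement appears to be new.

\begin{theorem}\label{two}
If $\Ga$ is a $G$-neighbour-transitive code in $J(v,k)$ with $\de(\Ga)\geq2$, and
$G$ is primitive on $\V$, then $G$ is $2$-transitive on $\V$.
\end{theorem}

\subsection{Remarks on the proofs}
(a)\quad Most of the work in the original proof lies in the imprimitive case
\cite[Proposition 4.7]{LP}, where $G$ preserves a partition with $b$ parts of size
$a$. That proof, like its predecessor \cite[Lemma 3.2]{GP}, compares the multisets
of intersection sizes of many vertices adjacent to a codeword. It reduces to
$k\leq v/2$ and then treats $b=2$, $a=2$ and $a,b\geq3$ separately, each with
several layers of subcases. We use instead the number of pairs lying in a common
part. Its change along an edge of $J(v,k)$ is given by the linear
formula~\eqref{gain}, from which the list of codes can be read off for all $a$, $b$
and $k$ at once.

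\medskip\noindent
(b)\quad The principle that a $G$-invariant function has at most two values on
$\Ga\cup\Ga_1$ is used in \cite{GP,LP} and is made explicit in
\cite[Lemma 2.2]{CHMS}. Inclusions of small subsets in $k$-subsets also underlie
Martin's approach~\cite{Mar}. Our treatment of the intransitive case is essentially
that of \cite[Lemma 3.1]{GP}, and parts (a) and (b) of Theorem~\ref{prim} are
formal arguments as in~\cite{LP}. For part (c) we replace the argument of
\cite{GP,LP} by D.~G.~Higman's observation~\cite{Hig} that the orbital digraphs of
a primitive group are connected. Proofs of all of these are included.

\section{Preliminaries and examples}

\subsection{Moves and gains}
A \emph{move} from a $k$-subset $\al$ replaces a point $u\in\al$ by a point
$w\in\ov\al$. The resulting sets $\al'$ are the vertices adjacent to $\al$. Given
an integer-valued function $f$ on $k$-subsets, the \emph{gain} of the move is
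$f(\al')-f(\al)$.

\begin{lemma}\label{key}
Let $\Ga$ be $G$-neighbour-transitive, let $f$ be $G$-invariant, and let
$\ga\in\Ga$.
\begin{enumerate}
\item[(a)] All non-zero gains of moves from $\ga$ are equal.
\item[(b)] Suppose that some move from $\ga$ has non-zero gain. Then each move of
gain zero from any codeword leads to a codeword. In particular, $\Ga$ is invariant
under each transposition of $\V$ that preserves~$f$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f$ has a constant value $c_0$ on $\Ga$ and a constant value $c_1$ on
$\Ga_1$. A move from a codeword ends either in $\Ga$, with gain $0$, or in $\Ga_1$,
with gain $c_1-c_0$. This proves (a) and the first assertion of (b). For the
second, a transposition either fixes a given $k$-subset or applies a move to it.
\end{proof}

\subsection{Two small examples}
These show that the bound in Theorem~\ref{two} is best possible, and that
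Theorem~\ref{two} covers cases not reached by Theorem~\ref{prim}.

\begin{example}
The sides of a pentagon form a code in $J(5,2)$ of minimum distance $1$, whose
neighbours are the diagonals. The dihedral group of order $10$ is
neighbour-transitive and primitive, but is not $2$-transitive.
\end{example}

\begin{example}
The $14$ planes of ${\rm AG}(3,2)$ form a code in $J(8,4)$ of minimum distance $2$,
and are permuted transitively by the primitive group $G={\rm AGL}(1,8)$ of order
$56$. The other $56$ vertices have trivial stabilisers, since an element of order
$7$ fixes no $4$-subset, and a $4$-subset fixed by a non-trivial translation is a
plane. So the code is $G$-neighbour-transitive. It is not $G$-strongly
incidence-transitive, as $16$ does not divide $|G|$.
\end{example}

\section{The intransitive codes}\label{sec-intrans}

The codes that arise here are those of \cite[Example 3.1]{LP}.

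\begin{example}\label{ex-intrans}
For a non-empty proper subset $U$ of $\V$, take all $k$-subsets contained in $U$ if
$k\leq|U|$, and all $k$-subsets containing $U$ if $k\geq|U|$.
\end{example}

\begin{proposition}\label{intrans}
If $\Ga$ is $G$-neighbour-transitive and $G$ is intransitive on $\V$, then $\Ga$ is
as in Example~{\rm\ref{ex-intrans}}.
\end{proposition}

\begin{proof}
Let $U$ be a non-empty proper $G$-invariant subset of $\V$, let
$f(\al)=|\al\cap U|$, and let $\ga\in\Ga$. By Lemma~\ref{key}(a), the gains $1$ and
$-1$ do not both occur at $\ga$. Replacing $U$ by $\ov U$ reverses their signs, so
we may assume that $1$ does not occur. Then $\ga\subseteq U$ or $U\subseteq\ga$. In
either case $\ga\cap U\neq\emptyset$ and $\ga\cup U\neq\V$, so the gain $-1$ does
occur. By Lemma~\ref{key}(b), $\Ga$ is invariant under $\Sym(U)\times\Sym(\ov U)$.
Hence it consists of all $k$-subsets $\al$ with $f(\al)=f(\ga)=\min\{k,|U|\}$.
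\end{proof}

\section{The imprimitive codes}\label{sec-imprim}

Let $\U=\{U_1,\dots,U_b\}$ be a partition of $\V$ into $b\geq2$ parts of size
$a\geq2$. The \emph{profile} of a $k$-subset $\al$ is the sequence
$(|\al\cap U_1|,\dots,|\al\cap U_b|)$. Its \emph{type} is the corresponding
multiset, written with exponents for multiplicities and with zero entries ignored.

\subsection{The two constructions}
These are \cite[Examples 4.1 and 4.4]{LP}, and the lines of Table~\ref{types} are
numbered as they are there.

\begin{example}\label{ex-type}
Choose a line of Table~\ref{types}, and take all $k$-subsets of the type shown in
that line.
\end{example}

\begin{table}[ht]
\begin{tabular}{cll}\hline
Line & Type & Conditions\\ \hline
1 & $\{k\}$ & $k\leq a$\\
2 & $\{k-v+a,\,a^{b-1}\}$ & $k\geq v-a$\\
3 & $\{1^k\}$ & $k\leq b$\\
4 & $\{(a-1)^{v-k},\,a^{b-v+k}\}$ & $k\geq v-b$\\
5 & $\{c^b\}$ & $k=cb$, $1<c<a$\\
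6 & $\{\frac{k-1}{2},\,\frac{k+1}{2}\}$ & $k$ odd, $a\geq3$, $b=2$\\
7 & $\{1,\,2^{(k-1)/2}\}$ & $k$ odd, $a=2$, $b\geq3$\\ \hline
\end{tabular}
\medskip
\caption{The types for Example~\ref{ex-type}.}\label{types}
\end{table}

\begin{example}\label{ex-union}
Let $b\geq4$ and $k=ak_0$, and let $\Ga_0$ be a non-empty family of $k_0$-subsets
of $\U$. Take the sets $\bigcup_{U\in\ga_0}U$ for $\ga_0\in\Ga_0$.
\end{example}

\subsection{The classification}

\begin{proposition}\label{imprim}
If $\Ga$ is $G$-neighbour-transitive, and $G$ is transitive on $\V$ and preserves
$\U$, then $\Ga$ is as in Example~{\rm\ref{ex-type}} or~{\rm\ref{ex-union}}.
\end{proposition}

\begin{proof}
All codewords have the same type. Let $\ga\in\Ga$ have profile $(e_1,\dots,e_b)$,
and call $U_i$ \emph{empty} if $e_i=0$, \emph{full} if $e_i=a$, and \emph{split}
otherwise. If no part is split, then the codewords are unions of parts. For
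$b\geq4$ this is Example~\ref{ex-union}. For $b\leq3$ the set $\ga$ is a part or
the complement of a part, and the transitivity of $G$ on $\U$ gives Line 1 or 2. So
assume that some part is split.

We apply Lemma~\ref{key} to the $G$-invariant function
\[
f(\al)=\sum_{i=1}^b\binom{|\al\cap U_i|}{2}.
\]
For $i\neq j$, a point of $\ga$ can be moved from $U_i$ to $U_j$ whenever $U_i$ is
not empty and $U_j$ is not full. This destroys $e_i-1$ of the pairs counted by $f$
and creates $e_j$, so the gain is
\begin{equation}\label{gain}
e_j-e_i+1.
\end{equation}

\smallskip\noindent
\textbf{Case: exactly one part is split.}\quad Let it contain $e$ points of $\ga$.
The moves from split to empty, from full to split, and from full to empty, when
they exist, have respective gains
\[
1-e,\qquad 1-(a-e),\qquad 1-a.
\]
If no part is full, then $e=k\geq2$, the first gain occurs and is non-zero, and the
type is in Line 1. If no part is empty, then $a-e=v-k\geq2$, the second gain occurs
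and is non-zero, and the type is in Line 2. Otherwise all three gains occur. The
third is non-zero and smaller than the other two, which therefore vanish by
Lemma~\ref{key}(a). Thus $e=1$ and $a=2$, as in Line~7.

\medskip\noindent
\textbf{Case: at least two parts are split.}\quad The gains in the two directions
between two split parts have sum $2$, so one of them is positive. By
Lemma~\ref{key}(a), no gain is negative. It follows that
\[
|e_i-e_j|\leq1\quad\text{for all $i,j$},
\]
since $e_i\geq e_j+2$ would allow a move from $U_i$ to $U_j$ of negative gain. Thus
the type is in Line 3 if some part is empty, in Line 4 if some part is full, and in
Line 3 or 5 if all the $e_i$ are equal. Otherwise all parts are split and the $e_i$
take two consecutive values. Then the gain $2$ occurs, so the gain $1$ does not,
and by \eqref{gain} no two of the $e_i$ are equal. Hence $b=2$ and $a\geq3$, as in
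Line~6.

\medskip
It remains to show that $\Ga$ contains every $k$-subset of this type. In both cases
we found a non-zero gain, so Lemma~\ref{key}(b) applies. It shows that $\Ga$ is
invariant under $\Sym(U_1)\times\dots\times\Sym(U_b)$, so membership of $\Ga$
depends only on the profile. In Lines 1 and 2 the profile is determined by the
position of the split part, and every position occurs as $G$ is transitive on $\U$.

For the other lines, note that two entries of a profile which differ by $1$ can be
interchanged by a move of gain zero. By Lemma~\ref{key}(b), such a move takes
codewords to codewords. In Lines 3--6 any two unequal entries differ by $1$. In
Line 7 a $0$ and a $2$ can be interchanged with the help of the $1$:
\[
(0,1,2)\to(1,0,2)\to(2,0,1)\to(2,1,0).
\]
So every rearrangement of $(e_1,\dots,e_b)$ is the profile of a codeword.
\end{proof}

Propositions~\ref{intrans} and~\ref{imprim} together give Theorem~\ref{notprim}.

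\section{The primitive codes}

We use Higman's observation~\cite{Hig} in the following form.

\begin{lemma}\label{higman}
If $G$ is primitive on $\V$ and $\ga$ is a non-empty proper subset of $\V$, then
every $G$-orbit on ordered pairs of distinct points meets $\ga\times\ov\ga$.
\end{lemma}

\begin{proof}
Regard the orbit as the arc set of a digraph, and let $R(x)$ consist of $x$ and all
points reachable from $x$ by directed paths. As $G$ is transitive, the sets $R(x)$
have a common size, which is at least $2$. If $y\in R(x)$ then
$R(y)\subseteq R(x)$, so $R(y)=R(x)$. These sets therefore form a $G$-invariant
partition, and primitivity gives $R(x)=\V$. In particular some arc leaves $\ga$.
\end{proof}

\subsection{Proof of Theorem~\ref{prim}}\label{sub-prim}
(a)\quad Strong incidence-transitivity says that $G$ is transitive on the moves
from codewords. As $J(v,k)$ is connected, some such move leaves $\Ga$. So if $G$ is
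transitive on these moves, then all of them leave $\Ga$, that is, $\de(\Ga)\geq2$.
When $\de(\Ga)\geq2$, the moves from codewords are precisely the incidences, and
the two transitivity conditions coincide.

(b)\quad If $\de(\Ga)\geq3$, then each neighbour lies in just one incidence. So
transitivity on $\Ga_1$ gives transitivity on incidences.

(c)\quad For $\ga\in\Ga$, the set $\ga\times\ov\ga$ lies in a single $G$-orbit on
ordered pairs of distinct points. By Lemma~\ref{higman} it meets every such orbit,
so there is only one. \qed

\subsection{Minimum distance two}\label{sub-two}
We now let $f$ count the blocks of a $G$-invariant design.

\begin{lemma}\label{design}
Let $\Ga$ be $G$-neighbour-transitive with $\de(\Ga)\geq2$, let $\ga\in\Ga$, and
let $2\leq s\leq\min\{k,v-k\}$. Let $\D$ be a $G$-invariant family of $s$-subsets
such that each $(s-1)$-subset of $\V$ lies in exactly $\lambda$ members of $\D$.
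Then
\[
m(u,w)=\bigl|\{B\in\D : \{u,w\}\subseteq B\subseteq\ga\cup\{w\}\}\bigr|
\]
is the same for all $(u,w)\in\ga\times\ov\ga$.
\end{lemma}

\begin{proof}
Let $f(\al)$ be the number of members of $\D$ contained in $\al$. For $x\in\V$, let
$n(x)$ be the number of $B\in\D$ with $x\in B\subseteq\ga\cup\{x\}$. Replacing $u$
by $w$ in $\ga$ destroys $n(u)$ members and creates $n(w)-m(u,w)$. Every move from
$\ga$ ends in $\Ga_1$, so all have the same gain $c$, and
\begin{equation}\label{eq-m}
m(u,w)=n(w)-n(u)-c.
\end{equation}
Also
\[
\sum_{u\in\ga}m(u,w)=(s-1)n(w),\qquad
\sum_{w\in\ov\ga}m(u,w)=\lambda\binom{k-1}{s-2}-(s-1)n(u).
\]
The second identity counts the pairs $(S,B)$ with $B\in\D$, $|S|=s-1$ and
$u\in S\subseteq B\cap\ga$. Summing \eqref{eq-m} over $u$ now shows that
$(k-s+1)n(w)$ does not depend on $w$. Summing over $w$ shows that $(v-k-s+1)n(u)$
does not depend on $u$. Both coefficients are positive, so the right side of
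\eqref{eq-m} is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $\ga\in\Ga$. Each $G$-orbit on $2$-subsets contains a pair $\{u,w\}$ with
$u\in\ga$ and $w\in\ov\ga$, by Lemma~\ref{higman}. By Lemma~\ref{design} with
$s=2$, it contains all such pairs. So $G$ is transitive on $2$-subsets. Since $\Ga$
is a proper set of vertices, this forces $3\leq k\leq v-3$.

Suppose that $G$ is not $2$-transitive. Then an orbit on ordered pairs of distinct
points is a regular tournament on $\V$, and in particular $v$ is odd. Let $\D$ be
its set of cyclic triangles. Every $2$-subset lies in the same number $\lambda$ of
these. We use two counting facts, the first of which is classical~\cite{KBS}.
\begin{enumerate}
\item[(i)] In a regular tournament on $r\geq3$ points, a pair lies on average in
$(r+1)/4$ cyclic triangles. Indeed, counting the non-cyclic triangles by their
sources leaves $\binom r3-r\binom{(r-1)/2}{2}=(r^3-r)/24$ cyclic ones.
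\item[(ii)] Let $X\subset\V$ and $w\in\ov X$. If the pairs $\{u,w\}$, for $u\in X$,
all lie in the same positive number of cyclic triangles within $X\cup\{w\}$, then
$w$ has equally many in-neighbours and out-neighbours in $X$. Indeed, each of these
triangles contains one of each.
\end{enumerate}
By (i), $\lambda=(v+1)/4>0$. Let $m$ be the constant given by Lemma~\ref{design}
with $s=3$. If $m=0$, then every cyclic triangle with two points in $\ga$ lies in
$\ga$. Applying (ii) to $X=\ga\setminus\{w\}$ for each $w\in\ga$, we see that the
tournament induced on $\ga$ is regular. Then (i) gives $\lambda=(k+1)/4$, which is
impossible as $k<v$.

Hence $m>0$, and (ii) with $X=\ga$ shows that $k$ is even. The complements of the
codewords form a code in $J(v,v-k)$ satisfying the same hypotheses, so $v-k$ is
even too. This contradicts the fact that $v$ is odd.
\end{proof}

\end{document}
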